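\documentclass[journal,a4paper,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\dif}{\mathrm{d}}

\begin{document}
\title{A Short Proof of the Decay of the Mutual Information\\
Around Capacity-Achieving Input Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a channel with a finite input set and a polyhedral constraint set,
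the mutual information is known to fall below the capacity at least
quadratically in the distance to the set $\Pi$ of capacity-achieving
input distributions. A short proof of this fact is given for arbitrary
output spaces. Each input distribution is written as a mixture of a
member of $\Pi$ and a point on a face of the constraint set that misses
$\Pi$. These faces form a compact set on which the capacity is not
attained, and the bound follows by scaling. The explicit constants and
the exact leading term of the slowest decay, both due to Nakibo\u{g}lu
and Cheng, are recovered on neighborhoods at least as large as theirs,
for classical and for classical-quantum channels. A global bound whose
coefficient is one quarter of a difference of two capacities is obtained
as a by-product.
\end{abstract}

\begin{IEEEkeywords}
Mutual information, Shannon center, faces of polytopes, quadratic decay,
classical-quantum channels.
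\end{IEEEkeywords}

\tableofcontents

\section{Introduction}
On a discrete memoryless channel with capacity $C$ and dispersion
$V_{\min}$, the largest code of length $k$ and error probability
$\epsilon<\frac12$ carries
$kC-\sqrt{kV_{\min}}\,Q^{-1}(\epsilon)+O(\ln k)$ nats, as Strassen showed
in \cite{strassen}. The converse part of this result, and of later
refinements such as \cite{ppv,tt}, has to rule out codewords whose
composition is far from the set $\Pi$ of capacity-achieving input
distributions. It does so through a bound on the mutual information of
the form
\begin{equation}\label{eq:strassen}
I(p)\le C-\gamma\|p-\bar p\|^2\qquad\text{if }\|p-\bar p\|\le\delta,
\end{equation}
where $\bar p$ is the point of $\Pi$ nearest to $p$ in the Euclidean
norm, and $\gamma,\delta>0$. The difficulty in \eqref{eq:strassen} is
uniformity. Every direction $p-\bar p$ leads to a loss of first or second
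order, but one must exclude sequences of directions along which both
coefficients tend to zero. The arguments in \cite{strassen} and
\cite{ppv} have gaps at this step, see \cite{ct,nc}.

Cao and Tomamichel \cite{ct} gave a complete proof for finite output
sets. They describe the cone of the directions $p-\bar p$ through dual
cones, deduce that it is closed, and then use a uniform Taylor expansion.
Nakibo\u{g}lu and Cheng \cite{nc} allow arbitrary output spaces and
polyhedral constraints. Their Theorem~1 gives explicit values of $\gamma$
and $\delta$, and their Theorem~2 determines the leading term of the
slowest decay. The proofs rest on the calculus of tangent and normal
cones of polyhedra, on angles between closed cones and, for Theorem~2, on
Moreau's decomposition. A third route to \eqref{eq:strassen} is the usual
proof of quadratic growth in optimization \cite{bs,nng}, which leaves the
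uniformity to Hoffman's error bound \cite{hoffman}.

We obtain the uniformity from one elementary step instead: remove from
$p$ as large a multiple of a capacity-achieving distribution as possible.
Suppose there are no constraints. Then the support of the remainder
cannot contain the support of a member of $\Pi$, or else more could have
been removed. Thus the remainder lives on a sub-alphabet whose capacity
is less than $C$, and there are only finitely many of those. This is
Lemma~\ref{lem:peel}. Together with the identity of Tops{\o}e and
Pinsker's inequality, it yields \eqref{eq:strassen} in a single chain of
inequalities. No duality, description of normal cones, or closedness of
the cone of directions is needed.

Removing a maximal component from a mixture is an old device, familiar
from the mixture index of fit \cite{rcl} and the best separable
approximation \cite{ls}. Distances between disjoint faces of a polytope
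serve as condition numbers in the analysis of Frank--Wolfe methods
\cite{pr,wpp}, and the error bound contained in Lemma~\ref{lem:peel} is a
case of Hoffman's. What we contribute is the use of this device as a
proof of \eqref{eq:strassen} and of its sharp forms. Starting from the
identity of Tops{\o}e and Pinsker's inequality is taken from \cite{nc},
and our Lemma~\ref{lem:cone} slightly sharpens a computation that is made
twice there.

In \S\ref{sec:convex}, we prove the two lemmas, and in \S\ref{sec:info},
we fix the channel model. In \S\ref{sec:quadratic}, we prove
\eqref{eq:strassen} for every $\delta$, recover the constants of
\cite[Theorem~1]{nc}, and derive the bound in terms of two capacities.
In \S\ref{sec:exact}, we determine the slowest decay, and in
\S\ref{sec:quantum}, we treat classical-quantum channels. Each of our
Theorems 1--4 implies the theorem of \cite{nc} with the same number, and
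no result of \cite{nc} is used in the proofs.

\section{Preliminaries on Convex Analysis}\label{sec:convex}
\subsection{A Decomposition for Polytopes}
Let $\A\subset\R^n$ be a polytope, i.e., a bounded set described by
finitely many linear inequalities. A \emph{face} of $\A$ is a subset
obtained by turning some of these inequalities into equalities. Let $\Pi$
be a non-empty, closed, convex, proper subset of $\A$. We write $\bar p$
for the point of $\Pi$ nearest to $p$, and $v_p:=p-\bar p$. As for any
projection onto a closed convex set \cite[\S A.3.1]{hul},
\begin{equation}\label{eq:projection}
\|v_p-v_{p'}\|\le\|p-p'\|
\qquad\text{and}\qquad
v_{\bar p+tv_p}=tv_p\quad\forall t\ge0 .
\end{equation}
Let $\B$ be the union of the faces of $\A$ that do not meet $\Pi$, and
let
\begin{equation*}
\E:=\{v_b/\|v_b\|:b\in\B\}.
\end{equation*}
The set $\B$ is compact because there are finitely many faces. Hence so
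is its continuous image $\E$.

\begin{lemma}\label{lem:peel}
For every $p\in\A\setminus\Pi$ there are $\pi\in\Pi$, $b\in\B$, and
$\tau\in(0,1]$ such that
\begin{equation}\label{eq:peel}
p=(1-\tau)\pi+\tau b .
\end{equation}
Furthermore, the vector $u=v_b/\|v_b\|$ of $\E$ satisfies
\begin{equation}\label{eq:scale}
h(v_p)\ge\|v_p\|\,h(u)
\end{equation}
for every seminorm $h$ on $\R^n$ that vanishes on $\Pi-\Pi$.
\end{lemma}
\begin{proof}
The triples $(\tau,\pi,b)\in[0,1]\times\Pi\times\A$ satisfying
\eqref{eq:peel} form a compact set, which is non-empty because we may
take $\tau=1$ and $b=p$. Choose one with the smallest $\tau$; then
$\tau>0$ because $p\notin\Pi$. Suppose that the face defined by the
inequalities that are tight at $b$ contains some $\pi'\in\Pi$. Then
$b':=b+\epsilon(b-\pi')$ is in $\A$ for a small $\epsilon>0$, because the
tight inequalities stay tight and the others have slack. But
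\begin{equation*}
p=(1-\tau)\pi+\tfrac{\tau\epsilon}{1+\epsilon}\pi'
+\tfrac{\tau}{1+\epsilon}b'
\end{equation*}
and the convexity of $\Pi$ now contradict the minimality of $\tau$. Thus
$b\in\B$.

Since $(1-\tau)\pi+\tau\bar b\in\Pi$, we have $\|v_p\|\le\tau\|v_b\|$. On
the other hand, $h(v_p)=h(p-\pi)=\tau h(b-\pi)=\tau h(v_b)$. These two
relations give \eqref{eq:scale}.
\end{proof}

\subsection{A Seminorm Near a Cone}
The next lemma is not needed for \eqref{eq:strassen}; it serves to
evaluate constants. A \emph{cone} is a non-empty set that is closed under
multiplication by non-negative numbers. It need not be convex.

\begin{lemma}\label{lem:cone}
Let $h$ be a seminorm, $\K$ be a cone, and $a,M\ge0$. If
$h(v)\le M\|v\|$ on $\R^n$ and $h(v)\ge a\|v\|$ on $\K$, then
\begin{equation*}
h(v)^2\ge a^2\|v\|^2-a(a+2M)\|v\|\dist(v,\K)\qquad\forall v\in\R^n .
\end{equation*}
\end{lemma}
\begin{proof}
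We may replace $\K$ by its closure. Let $u$ be a point of $\K$ nearest to
$v$, and let $w=v-u$. Then $u^Tw=0$, because $t=1$ minimizes $\|v-tu\|$
over $t\ge0$. Using $h(v)\ge a\|u\|-M\|w\|$, we get
\begin{equation*}
h(v)^2\ge2a\|u\|h(v)-a^2\|u\|^2\ge a^2\|u\|^2-2aM\|u\|\|w\|
=a^2\|v\|^2-a\bigl(a\|w\|+2M\|u\|\bigr)\|w\| .
\end{equation*}
The claim follows because $\|u\|$ and $\|w\|$ are at most $\|v\|$.
\end{proof}

\section{Information Theoretic Preliminaries}\label{sec:info}
A channel $W$ assigns a probability measure $W(x)$ on a measurable output
space to each letter $x$ of a finite set $\X$. The constraint set $\A$ is
a non-empty polytope of probability mass functions on $\X$. We discard
the letters that no member of $\A$ uses and denote the number of the
remaining ones by $n$. For $v\in\R^n$, let $q_v:=\sum_xv(x)W(x)$. Its
total variation norm satisfies $\|q_v\|_1\le\sqrt n\|v\|$. With $D$
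denoting the Kullback--Leibler divergence in nats, let
\begin{equation*}
D(W\|q|p):=\sum\nolimits_xp(x)D(W(x)\|q),\qquad I(p):=D(W\|q_p|p),\qquad
C:=\max\nolimits_{p\in\A}I(p),
\end{equation*}
and let $\Pi$ be the set of maximizers. We assume throughout that
$\Pi\ne\A$.

We use four textbook facts, see \cite{pw}. The function $I$ is finite and
continuous, and $D$ is lower semicontinuous for the total variation norm.
The other two are the identity of Tops{\o}e \cite{topsoe} and Pinsker's
inequality:
\begin{align}
D(W\|q|p)&=I(p)+D(q_p\|q),\label{eq:topsoe}\\
D(q'\|q)&\ge\tfrac12\|q'-q\|_1^2 .\label{eq:pinsker}
\end{align}

Let us recall how they produce the Shannon center \cite{kemperman}. Fix a
$\pi\in\Pi$, and put $q_\A:=q_\pi$ and $d(x):=D(W(x)\|q_\A)$. For
$p\in\A$, $t\in(0,1)$, and $p_t=(1-t)\pi+tp$, the identity
\eqref{eq:topsoe} gives
\begin{equation*}
C\ge I(p_t)=(1-t)D(W\|q_{p_t}|\pi)+tD(W\|q_{p_t}|p)
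\ge(1-t)C+tD(W\|q_{p_t}|p).
\end{equation*}
Thus $D(W\|q_{p_t}|p)\le C$, and letting $t\downarrow0$ we get
$d^Tp\le C$ for all $p\in\A$. In particular, $d$ is finite. By
\eqref{eq:topsoe}, $C-I(p)$ is the sum of the non-negative terms $C-d^Tp$
and $D(q_p\|q_\A)$. Hence $\Pi=\{p\in\A:d^Tp=C,\ q_p=q_\A\}$. This set is
closed and convex, so \S\ref{sec:convex} applies to it, and
\begin{equation}\label{eq:loss}
C-I(p)=|d^Tv_p|+D(q_p\|q_\A),\qquad q_p-q_\A=q_{v_p},\qquad d^Tv_p\le0
\qquad\forall p\in\A .
\end{equation}
Let
\begin{equation*}
\K^d:=\{v\in\R^n:d^Tv=0\},\qquad\T:=\{v\in\K^d:q_v=0\}.
\end{equation*}
The description of $\Pi$ shows that $\Pi-\Pi\subset\T$, and that a
$p\in\A$ with $v_p\in\T$ is in $\Pi$. Consequently,
\begin{equation}\label{eq:disjoint}
\E\cap\T=\emptyset .
\end{equation}

Proposition~\ref{prop:gap} and Theorem~\ref{thm:exact} also use a
standard integral form of the divergence, cf.~\cite{ns}. For $p\in\A$,
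let $y_p:=\frac{\dif q_p}{\dif q_\A}-1$, which exists because $d$ is
finite. Taylor's formula for $(1+y)\ln(1+y)-y$ gives
\begin{equation}\label{eq:theta}
D(q_p\|q_\A)=\int y_p^2\,\theta(y_p)\,\dif q_\A,\qquad
\theta(y):=\int_0^1\frac{1-t}{1+ty}\,\dif t\quad\forall y\ge-1 .
\end{equation}
The function $\theta$ is decreasing, with $\theta(-1)=1$ and
$\theta(0)=\frac12$. Since $1+ty\ge1-t$, it satisfies
$|\theta(y)-\frac12|=|y|\int_0^1\frac{t(1-t)}{1+ty}\dif t\le\frac{|y|}2$.

\section{A Short Proof of Quadratic Decay}\label{sec:quadratic}
The first part of the following theorem is \eqref{eq:strassen}, for any
radius $\delta$; the choice $\delta=\sqrt2$ covers all of $\A$. The
second part bounds its coefficient by the one in \cite{nc}. The latter is
expressed through the cone\footnote{In \cite{nc}, $\V$ is denoted by
$\mathcal N^{\A}_{\Pi}$. It is defined as the union, over $\pi\in\Pi$, of
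the intersections $\V(\pi)$ of the tangent cone of $\A$ and the normal
cone of $\Pi$ at $\pi$. The two definitions agree: every tangent
direction of a polyhedron is feasible, and $\bar p=\pi$ iff $p-\pi$ is
normal to $\Pi$ at $\pi$, so $\V(\pi)=\{tv_p:t\ge0,\ p\in\A,\ \bar
p=\pi\}$. We need this only to compare the statements.}
$\V:=\{tv_p:t\ge0,\ p\in\A\}$, the subspace $\U:=\K^d\cap\T^\perp$, the
angle $\beta$ between $\V$ and $\T$, and a constant $m$:
\begin{equation*}
\sin\beta=\inf_{v\in\V:\|v\|=1}\dist(v,\T),\qquad
m:=\min_{v\in\U:\|v\|=1}\|q_v\|_1 .
\end{equation*}

\begin{theorem}\label{thm:quadratic}
Let $W$ be a channel with a finite input set and $\A$ be a polyhedral
constraint set with $\A\ne\Pi$.
\begin{enumerate}
\item[(i)] For every $\delta>0$, the constant
$\gamma(\delta):=\min_{u\in\E}
\bigl(\tfrac1\delta|d^Tu|+\tfrac12\|q_u\|_1^2\bigr)$ is positive, and
\begin{equation*}
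I(p)\le C-\gamma(\delta)\|v_p\|^2\qquad
\forall p\in\A\text{ with }\|v_p\|\le\delta .
\end{equation*}
\item[(ii)] $\U\ne\{0\}$, the numbers $\|d\|$, $m$, and $\sin\beta$ are
positive, and
\begin{equation*}
\gamma(\delta)\ge\tfrac12m^2\sin^2\beta\qquad\text{whenever}\qquad
\delta\le\delta_1:=\frac{\|d\|}{m\sqrt n+m^2/2}.
\end{equation*}
\end{enumerate}
\end{theorem}
Since $m\le\sqrt n$, Theorem~\ref{thm:quadratic} contains
\cite[Theorem~1]{nc}, where the coefficient is $\frac12m^2\sin^2\beta$
and the radius is $\|d\|/(n+m^2/2)$.

\begin{proof}[Proof of Theorem \ref{thm:quadratic}]
(i) The function that is minimized is continuous and vanishes only on
$\T$. Thus $\gamma(\delta)>0$ by \eqref{eq:disjoint} and the compactness
of $\E$. If $0<\|v_p\|\le\delta$ and $u\in\E$ is the vector of
Lemma~\ref{lem:peel}, then
\begin{equation*}
C-I(p)\overset{(a)}{\ge}|d^Tv_p|+\tfrac12\|q_{v_p}\|_1^2
\overset{(b)}{\ge}\|v_p\|\,|d^Tu|+\tfrac12\|v_p\|^2\|q_u\|_1^2
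\ge\gamma(\delta)\|v_p\|^2,
\end{equation*}
where $(a)$ follows from \eqref{eq:pinsker} and \eqref{eq:loss}, and
$(b)$ follows from \eqref{eq:scale} for the seminorms $|d^Tv|$ and
$\|q_v\|_1$.

(ii) Since $\A\ne\Pi$, we have $C>0$. Thus $d\ne0$, and $W$ takes two
distinct values, which are linearly independent. The map $v\mapsto q_v$
therefore has rank at least two and cannot vanish on the hyperplane
$\K^d$. Hence $\U\ne\{0\}$, and $m>0$ because $\U\cap\T=\{0\}$. By
\eqref{eq:scale}, $\sin\beta=\min_{u\in\E}\dist(u,\T)$, which is positive
by \eqref{eq:disjoint}.

Let $u\in\E$, and let $z$ be its orthogonal projection to $\T^\perp$.
Then $\sin\beta\le\|z\|\le1$ and $q_z=q_u$. Since $d\in\T^\perp$, we also
have $\dist(z,\U)=|d^Tz|/\|d\|=|d^Tu|/\|d\|$. Lemma~\ref{lem:cone},
applied to $z$ with $(h(v),\K,a,M)=(\|q_v\|_1,\U,m,\sqrt n)$, gives
$\frac12\|q_u\|_1^2\ge\frac12m^2\sin^2\beta-|d^Tu|/\delta_1$, as
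required.
\end{proof}

If \eqref{eq:theta} is used in place of Pinsker's inequality,
Lemma~\ref{lem:peel} yields a coefficient that involves no angle or norm.

\begin{proposition}\label{prop:gap}
Under the hypotheses of Theorem~\ref{thm:quadratic},
$C':=\max_{b\in\B}I(b)$ is less than $C$, and
\begin{equation*}
I(p)\le C-\tfrac14(C-C')\|v_p\|^2\qquad\forall p\in\A .
\end{equation*}
\end{proposition}
\begin{proof}
We have $C'<C$ because $\B$ is compact and misses $\Pi$. For $p$ as in
\eqref{eq:peel}, we have $y_p=\tau y_b$ and
$\|v_p\|\le\tau\|b-\pi\|\le\sqrt2\,\tau$. Furthermore,
$\theta(\tau y)\ge\min\{\theta(y),\frac12\}\ge\frac12\theta(y)$. Thus
\eqref{eq:loss} and \eqref{eq:theta} give
\begin{equation*}
C-I(p)=\tau|d^Tv_b|+\tau^2\int y_b^2\,\theta(\tau y_b)\,\dif q_\A
\ge\tfrac{\tau^2}2\bigl(C-I(b)\bigr)\ge\tfrac14(C-C')\|v_p\|^2 .\qedhere
\end{equation*}
\end{proof}
Without constraints, $C'$ is the largest value below $C$ among the
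capacities of the channels obtained from $W$ by deleting input letters.

\section{The Exact Leading Term of the Slowest Decay}\label{sec:exact}
Let $\xi_x:=\frac{\dif W(x)}{\dif q_\A}$. As in \cite{nc}, define
\begin{equation}\label{eq:kappa}
\Lambda(x,x'):=\int(\xi_x-1)(\xi_{x'}-1)\,\dif q_\A,\qquad
\kappa:=\int\Bigl(\sum\nolimits_x\xi_x^2\Bigr)^{3/2}\dif q_\A ,
\end{equation}
and assume that $\kappa<\infty$. Then $\Lambda$ is a finite positive
semi-definite matrix, and the seminorm
$\|v\|_\Lambda:=\sqrt{v^T\Lambda v}$ is at most
$\sqrt{\Tr\Lambda}\,\|v\|$. If the entries of $v$ sum to zero, then
$\|v\|_\Lambda^2=\int(\frac{\dif q_v}{\dif q_\A})^2\dif q_\A$, which
vanishes iff $q_v=0$. In particular, $\|\cdot\|_\Lambda$ vanishes on
$\Pi-\Pi$. Since $y_p=\sum_xv_p(x)\xi_x$, the Cauchy--Schwarz inequality
gives $\int|y_p|^3\dif q_\A\le\kappa\|v_p\|^3$. Thus \eqref{eq:theta} and
the bounds on $\theta$ imply, for all $p\in\A$,
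\begin{align}
D(q_p\|q_\A)&\ge\tfrac12\|v_p\|_\Lambda^2-\tfrac\kappa2\|v_p\|^3,
\label{eq:lower}\\
D(q_p\|q_\A)&\le\min\bigl\{\Tr\Lambda\cdot\|v_p\|^2,\
\tfrac12\|v_p\|_\Lambda^2+\tfrac\kappa2\|v_p\|^3\bigr\}.\label{eq:upper}
\end{align}

\begin{theorem}\label{thm:exact}
In addition to the hypotheses of Theorem~\ref{thm:quadratic}, let
$\kappa<\infty$.
\begin{enumerate}
\item[(i)] The minimum $\gamma_1:=\min_{v\in\V:\|v\|=1}(-d^Tv)$ exists,
and $I(p)\le C-\gamma_1\|v_p\|$ for all $p\in\A$. There is a
$p\in\A\setminus\Pi$ such that
\begin{equation}\label{eq:tight1}
I(\bar p+\tau v_p)\ge C-\gamma_1\|v_p\|\tau-\Tr\Lambda\cdot\|v_p\|^2\tau^2
\qquad\forall\tau\in[0,1].
\end{equation}
\item[(ii)] If $\gamma_1=0$, then the cone $\K:=\V\cap\K^d$ is not
$\{0\}$, and the constants
\begin{equation*}
\gamma_2:=\tfrac12\min_{v\in\K:\|v\|=1}\|v\|_\Lambda^2,\qquad
\lambda:=\inf_{v\in\V\setminus\K}\frac{|d^Tv|}{\dist(v,\K)},\qquad
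\delta_2:=\frac{\lambda}{\gamma_2+\sqrt{2\gamma_2\Tr\Lambda}}
\end{equation*}
are positive, with $\lambda=\delta_2=\infty$ if $\V=\K$. Furthermore,
\begin{equation}\label{eq:sharp}
I(p)\le C-\gamma_2\|v_p\|^2+\tfrac\kappa2\|v_p\|^3\qquad
\forall p\in\A\text{ with }\|v_p\|\le\delta_2,
\end{equation}
and there is a $p\in\A\setminus\Pi$ such that
\begin{equation}\label{eq:tight2}
I(\bar p+\tau v_p)\ge C-\gamma_2\|v_p\|^2\tau^2
-\tfrac\kappa2\|v_p\|^3\tau^3\qquad\forall\tau\in[0,1].
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}[Proof of Theorem \ref{thm:exact}]
(i) On $\V$ we have $-d^Tv=|d^Tv|$. By \eqref{eq:scale}, the minimum
defining $\gamma_1$ can be taken over the compact set $\E$, so it is
attained at $v_b/\|v_b\|$ for some $b\in\B$. The upper bound on $I$
follows from \eqref{eq:loss}. For $p=b$, \eqref{eq:tight1} follows from
\eqref{eq:projection}, \eqref{eq:loss}, and \eqref{eq:upper}.

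(ii) If $v_p\in\K\setminus\{0\}$, then the vector $u$ of
Lemma~\ref{lem:peel} satisfies $d^Tu=0$ and
$\|u\|_\Lambda\le\|v_p\|_\Lambda/\|v_p\|$ by \eqref{eq:scale}. Thus the
minimum defining $\gamma_2$ can be taken over the compact set
$\E\cap\K^d$, which is non-empty because $\gamma_1=0$. It is attained at
$v_b/\|v_b\|$ for some $b\in\B$, and it is positive by
\eqref{eq:disjoint}. For $p=b$, \eqref{eq:tight2} follows from
\eqref{eq:projection}, \eqref{eq:loss}, and \eqref{eq:upper}.

To see that $\lambda>0$ when $\V\ne\K$, let $\F:=\{p\in\A:d^Tp=C\}$, and
let $\eta$ be the smallest positive value of $C-d^Tp$ at a vertex of
$\A$. Lemma~\ref{lem:peel}, with $\F$ in place of $\Pi$, writes any
$p\in\A\setminus\F$ as $(1-\tau)p'+\tau b$, where $p'\in\F$ and $b$ is on
a face with no vertex in $\F$. Then
$|d^Tv_p|=\tau(C-d^Tb)\ge\tau\eta$. Since $v_{p'}\in\K$,
\eqref{eq:projection} gives
$\dist(v_p,\K)\le\|p-p'\|\le\sqrt2\,\tau$. Hence
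$\lambda\ge\eta/\sqrt2$.

Finally, Lemma~\ref{lem:cone} with
$(h,a,M)=(\|\cdot\|_\Lambda,\sqrt{2\gamma_2},\sqrt{\Tr\Lambda})$ and the
definition of $\lambda$ give
\begin{equation*}
\tfrac12\|v_p\|_\Lambda^2\ge\gamma_2\|v_p\|^2
-\frac{\|v_p\|}{\delta_2}|d^Tv_p| .
\end{equation*}
Together with \eqref{eq:loss} and \eqref{eq:lower}, this proves
\eqref{eq:sharp}.
\end{proof}

\begin{remark}
The constants $\gamma_1$, $\gamma_2$, and $\kappa$ are those of
\cite[Theorem~2]{nc}. The radius there is
$\|d\|\min_{\pi\in\Pi}\sin\phi(\pi)/(\gamma_2+\Tr\Lambda)$. Here
$\phi(\pi)$ is the angle between $\K^d$ and the cone of the differences
between the points of $\V(\pi)$ and their projections to
$\Upsilon(\pi):=\V(\pi)\cap\K^d$. Unless $\V(\pi)\subset\K^d$, in which
case $\sin\phi(\pi)=1$, this means
\begin{equation*}
\sin\phi(\pi)=\inf_{v\in\V(\pi)\setminus\K^d}
\frac{\dist(v,\K^d)}{\dist(v,\Upsilon(\pi))}.
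\end{equation*}
Since $\Upsilon(\pi)\subset\K$ and $|d^Tv|=\|d\|\dist(v,\K^d)$, we have
$\lambda\ge\|d\|\min_\pi\sin\phi(\pi)$. Since $2\gamma_2\le\Tr\Lambda$,
our $\delta_2$ is at least the radius in \cite{nc}.\footnote{That smaller
radius is positive as well, although we do not need this. There are
finitely many cones $\V(\pi)$, and each is polyhedral. If
$\V(\pi)\not\subset\K^d$, then Lemma~\ref{lem:peel}, applied to the
polytope $\V(\pi)\cap[-1,1]^n$ and its intersection with $\K^d$ with
$h=\dist(\cdot,\K^d)$, bounds the ratio defining $\sin\phi(\pi)$ away
from zero.}
\end{remark}

\section{Classical-Quantum Channels}\label{sec:quantum}
Now let each $W(x)$, and hence $q_p$, be a density operator on a
separable Hilbert space $\mathcal H$. Let $D$ be the quantum relative
entropy and $\|\cdot\|_1$ be the trace norm. The four facts quoted in
\S\ref{sec:info} remain true: see \cite{shirokov} for the continuity of
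$I$, \cite{op} for the lower semicontinuity of $D$ and for
\eqref{eq:topsoe}, and \cite{hot} for \eqref{eq:pinsker}. Apart from
these facts, the derivation of \eqref{eq:loss} and the proof of
Theorem~\ref{thm:quadratic} use only that the $W(x)$ are positive
elements of norm one and total mass one. Thus they prove the following.

\begin{theorem}
Theorem~\ref{thm:quadratic} holds for classical-quantum channels with a
finite input set and a separable $\mathcal H$.
\end{theorem}

Let $\mathcal H$ be finite-dimensional. Since $d$ is finite, we may
restrict $\mathcal H$ to the support of $q_\A$. Put
$R_s:=(q_\A+s\mathbf I)^{-1/2}$ and $S:=(\sum_xW(x)^2)^{1/2}$. Following
\cite{nc}, replace \eqref{eq:kappa} by
\begin{equation}\label{eq:qkappa}
\Lambda(x,x'):=\int_0^\infty\Tr\bigl[(W(x)-q_\A)R_s^2(W(x')-q_\A)R_s^2
\bigr]\dif s,\qquad
\kappa:=\int_0^\infty\Tr\bigl[(R_sSR_s)^3\bigr]\dif s .
\end{equation}
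Then $0<\kappa<\infty$, and $\Lambda$ is positive semi-definite, with
$\Tr\Lambda>0$ because $W$ is not constant. If the entries of $v$ sum to
zero, then $\|v\|_\Lambda^2=\int_0^\infty\Tr[(R_sq_vR_s)^2]\dif s$, which
again vanishes iff $q_v=0$.

\begin{theorem}
Theorem~\ref{thm:exact} holds for classical-quantum channels with a
finite input set and a finite-dimensional $\mathcal H$, with $\Lambda$
and $\kappa$ given by \eqref{eq:qkappa}.
\end{theorem}
\begin{proof}
Only \eqref{eq:lower} and \eqref{eq:upper} need attention. For
$p\in\A\setminus\Pi$, let $X:=q_{v_p}$ and $f(t):=D(q_\A+tX\|q_\A)$. Then
$f$ is continuous on $[0,1]$ and smooth on $[0,1)$, and $f(0)=f'(0)=0$.
Differentiating the resolvent formula for the logarithm
\cite[Ch.~3]{hp} gives
\begin{equation*}
f^{(j)}(t)=(-1)^j(j-1)!\int_0^\infty
\Tr\bigl[\bigl(X(q_\A+tX+s\mathbf I)^{-1}\bigr)^j\bigr]\dif s
\qquad\forall j\ge2 .
\end{equation*}
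Thus $f''(0)=\|v_p\|_\Lambda^2$ and $f^{(4)}\ge0$. The triangle and
Cauchy--Schwarz inequalities give $\|X\psi\|\le\|v_p\|\|S\psi\|$ for all
$\psi\in\mathcal H$, i.e., $X^2\le\|v_p\|^2S^2$. Hence
$\pm X\le\|v_p\|S$, because the square root is operator monotone. As
$\Tr[(\cdot)^3]$ is increasing on self-adjoint operators, we get
$|f'''(0)|\le2\kappa\|v_p\|^3$.

Taylor's theorem now gives
$f(1)\ge\frac12\|v_p\|_\Lambda^2-\frac\kappa3\|v_p\|^3$, which implies
\eqref{eq:lower}. It also gives
$f(t)\le\frac12\|tv_p\|_\Lambda^2+\frac\kappa3\|tv_p\|^3+O(t^4)$, so
\eqref{eq:upper} holds at $\bar p+tv_p$ for all small enough $t\ge0$.
This suffices, because \eqref{eq:upper} is used only for
\eqref{eq:tight1} and \eqref{eq:tight2}. There we take $p=\bar b+tv_b$
with a small $t>0$ instead of $p=b$.
\end{proof}

\section{Discussion}
The bound \eqref{eq:strassen} follows from Lemma~\ref{lem:peel} and the
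chain of inequalities in the proof of Theorem~\ref{thm:quadratic}(i). The
same lemma shows that the extremal problems defining $\beta$, $\gamma_1$,
and $\gamma_2$ can be restricted to the compact set $\E$, which is why
the structure of the cone $\V$ never has to be examined. Applied once
more, to the face $\F$, it bounds the radius in Theorem~\ref{thm:exact}
from below in terms of the vertex gap $\eta$.

The finiteness of the input set and of the list of constraints enters
through Lemma~\ref{lem:peel} and the compactness of $\B$. Neither
assumption can be dropped, by \cite[Examples 1 and 2]{nc}.
Proposition~\ref{prop:gap} shows that, under them, a coefficient valid on
all of $\A$ can be found from the capacities of the faces of $\A$,
without locating $\Pi$. This may be convenient in non-asymptotic
converses, although the number of faces can be exponential in $n$.

\end{document}
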